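\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{exam}{Example}
\newtheorem*{prob}{Problem}

\DeclareMathOperator{\Arg}{Arg}
\newcommand{\E}{\mathcal{E}_1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}

\title[Quasianalytic equations on the line and on polysectors]{Solutions of quasianalytic equations on the line and on polysectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thilliez proved that smooth roots of monic polynomials over a Denjoy-Carleman ring of one variable belong to that ring, provided it is quasianalytic and stable under derivation. He also proved a variant on sectors. We first drop stability under derivation, determine the exact loss of regularity, and show that his two hypotheses are necessary. We then pass to any number of variables. If the coefficients satisfy the Gevrey estimates of $M_j=j!^\alpha$ on a polysector of aperture $\gamma\pi>\alpha\pi$, then every formal root, and every smooth root on the real orthant, comes from a root satisfying the same estimates on a thinner polysector. For monic equations in $n\geq2$ variables, smooth holomorphic roots always inherit these estimates on smaller polysectors if and only if $\gamma\geq\alpha$ or $\gamma>2$.
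\end{abstract}

\maketitle

\section*{Introduction}

A $C^\infty$ solution of a non-trivial real-analytic equation is real-analytic \cite{Ma,Si}. Thilliez obtained the following counterparts of this fact (the notation is explained in Section \ref{not}).

\begin{thm}[\cite{T10}]\label{old}
Let $\varphi$ be a monic polynomial.

\emph{(a)} If the coefficients of $\varphi$ belong to a ring $\E(M)$ which is quasianalytic and stable under derivation, then every smooth root of $\varphi$ belongs to $\E(M)$.

\emph{(b)} If they belong to $\A_M(S_{\gamma,r})$, where $M$ has moderate growth and is strongly non-quasianalytic, then every root in $\A^\infty(S_{\gamma,r})$ belongs to $\A_M(S_{\gamma',r'})$ for $\gamma'<\gamma$ and $r'<r$.
\end{thm}

He asked whether (a) holds for Gevrey classes, and whether it holds in several variables. He later gave a negative answer to the first question \cite{T20}. On the second, Belotto da Silva, Biborski and Bierstone \cite{BBB} showed that formal roots come from quasianalytic ones, at the price of replacing $M_j$ by $M_{pj}$ for some $p$. Their method of blowing up cannot avoid a loss \cite{BBK}. Recently, Belotto da Silva and Kiro \cite{BK} proved division without loss in two real variables under a growth condition on $M$, and showed that it fails for some quasianalytic classes.

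In Section \ref{one}, we give the sharp form of (a). For any quasianalytic $M$ and any non-zero polynomial, a smooth root is of class $(M_{j+\nu})_j$, where $\nu$ is an explicit order of vanishing. This shift is optimal for every $M$ and $\nu$, and without quasianalyticity the root can escape any given class (Theorem \ref{line}).

Section \ref{poly} contains the main result, Theorem \ref{main}. It treats arbitrary polynomial equations in any number of variables, with no change in the sequence $M$, when the coefficients are ultraholomorphic on a polysector which is wide enough for $M$. It applies to formal roots, to smooth roots on the real orthant, and to smooth holomorphic roots. The Gevrey classes of summability theory are covered, and so are the Denjoy sequences on arbitrarily thin polysectors. The holomorphic extension of the coefficients is a real restriction: we do not settle the question for arbitrary quasianalytic coefficients on $\mathbb{R}^n$.

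In Section \ref{nqa}, we remove strong non-quasianalyticity from (b), and we find exactly the Gevrey classes and apertures for which (b) holds in $n\geq2$ variables (Theorems \ref{wide} and \ref{gevrey}).

Several ideas are borrowed. Lemma \ref{watson} is a quantitative form of the relative Watson lemma of Malgrange and Ramis \cite{MR}. The link between Gevrey functions of several variables and multisummability comes from Tougeron \cite{To}; see also \cite{DS}. Recovering derivative bounds from holomorphic approximants goes back to Dyn'kin \cite{Dy}, and is used in \cite{T20,BK}. For the propagation of asymptotic expansions across polysectors, compare \cite{LMS}.

\section{The One-Dimensional Case}\label{one}

\subsection{Notation}\label{not}
Functions are complex-valued. The letters $C,c$ denote positive constants whose values may change. The sequence $M$ is increasing and logarithmically convex, with $M_0=1$. We put
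\[
\mu_j=M_{j+1}/M_j,\qquad h_M(t)=\inf_{j\geq 0}t^jM_j,\qquad M^{+\nu}=(M_{j+\nu})_{j\geq0}.
\]
The ring $\E(M)$ consists of the smooth germs at $0\in\mathbb{R}$ with $|f^{(j)}|\leq C\sigma^jj!M_j$ near $0$, for some $C,\sigma$. It is quasianalytic if and only if $\sum 1/((j+1)\mu_j)=\infty$, and stable under derivation if and only if $M_{j+1}\leq C^{j+1}M_j$; see \cite{T08}. \emph{Moderate growth} means $M_{j+k}\leq C^{j+k}M_jM_k$.

Let $S_{\gamma,r}$ be the sector $\{|\Arg z|<\gamma\pi/2,\ |z|<r\}$ on the Riemann surface of the logarithm. The algebra $\A^\infty(S_{\gamma,r}^n)$ consists of the holomorphic functions all of whose derivatives are bounded. They extend continuously to the edges and vertices. The subalgebra $\A_M(S_{\gamma,r}^n)$ is defined by the estimates $|D^Kf|\leq C\sigma^{|K|}|K|!M_{|K|}$. The Taylor series of $f$ at $0$ is $\widehat f$, and $f$ is \emph{flat} if $\widehat f=0$.

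We shall use \cite[Theorem 1.3.5]{Ho}: if $a_0\geq a_1\geq\dots>0$ have a finite sum $a$, there is a smooth $u\geq0$ such that
\begin{equation}\label{bump}
\operatorname{supp}u\subset[0,a],\qquad \textstyle\int u=1,\qquad |u^{(j)}|\leq 2^j/(a_0\cdots a_j).
\end{equation}

\subsection{Simple formal roots}

\begin{prop}\label{simple}
Let $\psi\in\E(M)[y]$, and let $H$ be a formal series such that $\widehat\psi(x,H)=0$ and $\partial_y\widehat\psi(x,H)$ has finite order $\nu$. Then $\psi$ has a root $h_0\in\E(M^{+\nu})$ with $\widehat{h_0}=H$. The same holds for coefficients in $\A_M(S_{\gamma,r})$, with $h_0\in\A_{M^{+\nu}}(S_{\gamma,r'})$ for some $r'>0$.
\end{prop}

\begin{proof}
One argument covers both cases. Put $q=2\nu+2$. After translating $y$ by a polynomial, we have $H=O(x^q)$. Then $\psi=\sum b_l(x)y^l$, where $b_0=O(x^q)$ and $b_1$ has order $\nu$. Substitute $y=x^{\nu+1}u$ and divide by $x^{2\nu+1}$. The implicit function theorem gives a smooth root $h_0=O(x^{\nu+2})$, and formal uniqueness gives $\widehat{h_0}=H$.

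For a coefficient $b$, let $b^*$ be its Taylor polynomial of degree $<q$ at $0$. Let $z\neq0$ be a small complex number, and consider polynomials in $y$ whose coefficients are within $C|z|^q$ of the $b_l^*(z)$. By Rouch\'e's theorem, each has exactly one root with $|y|\leq|z|^{\nu+1}$, which we call its small root. This root is simple and is $O(|z|^{\nu+2})$. Changing the coefficients by $\vartheta$ within this range moves it by at most $C\vartheta|z|^{-\nu}$.

Fix $j\geq\nu+3$. Put $p=j+\nu$ and $\rho=B^{-1}M_p^{-1/(p-q)}$, where $B$ is a large constant. By logarithmic convexity,
\[
M_k\leq M_q(B\rho)^{q-k}\quad(q\leq k\leq p),\qquad \rho^{\nu+2-j}=B^{p-q}M_p .
\]
Take $a\neq0$ near $0$. Let $b^0$ and $b^a$ be the Taylor polynomials of $b$ of degree $\leq p$ at $0$ and $a$, and let $\tilde b^a$ be the one of degree $<q$ at $a$. With $C$ independent of $j$, $a$ and $B$, we have
\begin{align*}
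|b^0-b^*|&\leq C|z|^q&&\text{for }|z|\leq2\rho,\\
|\tilde b^a-b^*|&\leq C|z|^q&&\text{for }|z-a|\leq|a|/2,\\
|b^a-\tilde b^a|&\leq C|z-a|^q&&\text{for }|z-a|\leq\rho.
\end{align*}
The corresponding small roots $h^0$, $\tilde h^a$ and $h^a$ are therefore holomorphic for $|z|\leq2\rho$, $|z-a|\leq|a|/2$ and $|z-a|\leq\min(|a|,\rho)/2$, respectively. Since $h_0$ and $h^a$ have the same $j$-jet at $a$, it suffices to bound the $j$-th Taylor coefficient of $h^a$ at $a$ by $C^jM_p$. We use Cauchy's inequalities.

Suppose $|a|\leq\rho$. The $j$-th coefficient of $h^0$ at $a$ is at most $C\rho^{\nu+2-j}$. Taylor's formula on $[0,a]$, applied to the derivatives of $b-b^0$, gives $|b^a-b^0|\leq C^pM_p|a|^p$ for $|z-a|\leq|a|/2$. Hence $|h^a-h^0|\leq C^pM_p|a|^j$ there, which gives the bound.

Suppose $|a|>\rho$. The $j$-th coefficient of $\tilde h^a$ is at most $C2^j|a|^{\nu+2-j}\leq C2^j\rho^{\nu+2-j}$. Moreover $|h^a-\tilde h^a|\leq C\rho^{\nu+2}$ for $|z-a|\leq\rho/2$. The bound follows again.
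\end{proof}

\subsection{Smooth roots and their exact regularity}

\begin{thm}\label{line}
\emph{(i)} Let $\E(M)$ be quasianalytic, and let $h$ be a smooth root of a non-zero $\varphi\in\E(M)[y]$. Let $m$ be the least integer such that $\partial_y^m\varphi(x,h(x))$ is not flat, and let $\nu$ be the order of this germ. Then $h\in\E(M^{+\nu})$.

\emph{(ii)} For any $M$ and $\nu$, there is a smooth germ $h$ of order $\nu$, with $h^2\in\E(M)$, such that $h\in\E(N)$ forces $M_{j+\nu}\leq C^{j+1}N_j$.

\emph{(iii)} If $\E(M)$ is not quasianalytic, then for any positive sequence $N$ there is a smooth germ $h$ with $h^2\in\E(M)$ and $h\notin\E(N)$.

In particular, the conclusion of Theorem \ref{old}\emph{(a)} holds for all $\varphi$ if and only if $\E(M)$ is quasianalytic and stable under derivation.
\end{thm}

\begin{proof}
(i) Proposition \ref{simple}, applied to $\partial_y^{m-1}\varphi$, gives $h_0\in\E(M^{+\nu})$ with $\widehat{h_0}=\widehat h$. The ring $\E(M^{+\nu})$ is quasianalytic, so the flat germs $\partial_y^l\varphi(x,h_0)$, $l<m$, vanish. Thus $\varphi=(y-h_0)^m\chi$, where $\chi(x,h(x))$ has order $\nu$. It follows that $h=h_0$.

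(ii) Put $f=\sum_k2^{-k}M_k\mu_k^{-k}(1-i\mu_kx)^{-1}$. Since $M_k\mu_k^{j-k}\leq M_j$, we have $f\in\E(M)$. Also $\widehat f=\sum f_j(ix)^j$ with $f_j\geq2^{-j}M_j$. Let $g=f-\sum_{j\leq2\nu}f_j(ix)^j$ and
\[
h=(ix)^\nu\big(1-(ix)^{-2\nu}g\big)^{1/2}.
\]
Then $h^2=(ix)^{2\nu}-g$. The series $1-(1-u)^{1/2}=u/2+\cdots$ has positive coefficients, so $|h^{(j)}(0)|\geq j!f_{j+\nu}/2$ for $j>\nu$.

(iii) Use \eqref{bump} with $a_0=\ve$ and $a_j=\min(\ve,1/(j\mu_{j-1}))$. For small $\ve$, this gives bump functions of arbitrarily small support with $|u^{(j)}|\leq C_\ve2^jj!M_j$. Choose such functions $u_l$, with disjoint supports tending to $0$, and points $x_l$ with $u_l(x_l)\neq0$. Put
\[
h_l=\ve_lu_l(x)\big((x-x_l)^2+\eta_l^2\big)^{l+1/2}.
\]
We can fix $\ve_l>0$ so that, for all $\eta_l\in(0,1]$, we have $\|h_l\|_{C^{2l}}\leq2^{-l}$ and $|(h_l^2)^{(j)}|\leq2^{-l}5^jj!M_j$. As $\eta_l\to0$, the function $h_l$ tends to one which is not $C^{2l+1}$, so $\sup|h_l^{(2l+2)}|\to\infty$. Choose $\eta_l$ so that this supremum exceeds $l^{2l+2}(2l+2)!N_{2l+2}$, and take $h=\sum h_l$.
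\end{proof}

\begin{rem}
Part (iii) sharpens \cite[Section 2.1]{T20}, where $N=M$ is strongly regular. The proof of (i) also works on a sector if $\sum((j+1)\mu_j)^{-1/(1+\gamma)}=\infty$, which is Korenblum's criterion \cite{Ko} for quasianalyticity. Near the vertex, no aperture is then lost.
\end{rem}

\section{The Quasianalytic Case on Polysectors}\label{poly}

\subsection{Statement}
From now on, $M$ has moderate growth and $\mu_j\to\infty$. We call a quantity \emph{$\delta$-negligible} if its modulus is at most $Ch_M(C\delta)$. By moderate growth, this property is preserved by positive powers and by multiplication by $\delta^{-N}$; see \cite[Section 1.1]{T20}. In this section we also assume that, for some $\alpha>0$,
\begin{equation}\label{H}
M_{jk}\leq(Ak^\alpha)^{jk}M_j^k\quad\text{for all }j,k\geq1.
\end{equation}

\begin{exam}
The Gevrey sequence $j!^\alpha$ satisfies \eqref{H}. So does $j!^a(\ln(j+e))^{\beta j}$ for $0\leq a<\alpha$ and $\beta\geq0$, $a+\beta>0$. In particular, the Denjoy sequences ($a=0$) satisfy it for every $\alpha>0$.
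\end{exam}

Condition \eqref{H} gives $h_M(t)\leq h_M(Ak^\alpha t)^k$ and $\mu_j\leq(M_{2j}/M_j)^{1/j}\leq Cj^\alpha$. Hence, for a suitable $A'$,
\begin{equation}\label{hM}
h_M(t)\leq h_M(A's^\alpha t)^s\quad(s\geq1),\qquad h_M(t)\leq C\exp(-ct^{-1/\alpha}).
\end{equation}
For $\gamma\geq\alpha$, the algebra $\A_M(S^n_{\gamma,r})$ contains no non-zero flat function. To see this, apply Korenblum's criterion to $t\mapsto f(tx)$ for $x\in(0,1)^n$.

\begin{thm}\label{main}
Assume \eqref{H}. Let $n\geq1$ and $\gamma\geq\alpha$, and let $\varphi$ be a non-zero element of $\A_M(S_{\gamma,r}^n)[w]$.

\emph{(i)} Every root of $\varphi$ in $\A^\infty(S^n_{\gamma,r})$ belongs to $\A_M(S^n_{\gamma',r'})$ for all $\gamma'<\gamma$ and $r'<r$.

\emph{(ii)} Let $0<\gamma'<\gamma-\alpha$. Every formal power series $H$ with $\widehat\varphi(z,H)=0$ is the Taylor series of a root of $\varphi$ in $\A_M(S^n_{\gamma',r'})$, for some $r'>0$.

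\emph{(iii)} If $\gamma>\alpha$, every $C^\infty$ root of $\varphi$ on $[0,r)^n$ coincides near $0$ with a root as in \emph{(ii)}. In particular, it is of class $M$ near $0$.
\end{thm}

The proof truncates the coefficients in the smallest variables and follows the resulting roots along monomial curves. A Watson-type lemma shows that these roots have negligible Laurent coefficients of negative index, which yields holomorphic approximants.

\subsection{Two lemmas on holomorphic functions}
The first lemma is the classical two-constants theorem, applied in one variable at a time. On sectors we apply it in the variable $\log z$.

\begin{lem}\label{two}
Let $U$ be a product of plane domains, $X\subset U$ a compact set, and $m>0$. There is $c>0$ such that $\sup_X|f|\leq(\sup_E|f|)^c$ whenever $f$ is holomorphic in $U$ with $|f|\leq1$, and $E\subset X\cap\mathbb{R}^n$ is a product of compact sets of measure at least $m$.
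\end{lem}

\begin{lem}\label{watson}
Let $\kappa>0$, $\beta\geq\alpha\kappa$, $t\geq0$ and $0<a<a_0=\pi/(2\kappa)$. Let $G$ be a function on $\{\Re s\geq-1,\ |\Im s|\leq a_0\}$ which is $O(\exp(-A_1e^{\kappa\Re s}))$ for some $A_1>0$. Suppose that on each rectangle $R_x=[x,x+1]+i[-a_0,a_0]$, $x\geq-1$, there is a continuous function $G_x$, holomorphic inside, with
\[
|G_x|\leq1,\qquad |G-G_x|\leq h_M(te^{-\beta x}).
\]
Then $|G(s)|\leq Ch_M(Cte^{-\beta\Re s})$ for $\Re s\geq0$ and $|\Im s|\leq a$, where $C$ depends only on $M,\alpha,\kappa,\beta,a$.
\end{lem}

\begin{proof}
After a translation, which rescales $t$, it suffices to estimate $G_0$ at a point $s_0$ with $\Re s_0=1/2$ and $|\Im s_0|\leq a$. We may assume $h_M(A'e^{\alpha\kappa}t)\leq1/2$. Let $\theta\in(0,1/2]$ be any upper bound for this number. By \eqref{hM}, for integers $l\geq1$,
\[
|G_l-G_{l-1}|\leq2\theta^{\exp(\kappa l)}\ \text{ on }\Re s=l,\qquad G_l=O(\exp(-A_2e^{\kappa l}))
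\]
for some $A_2>0$. For small $\ve>0$, put
\[
\Psi(s)=\exp\big(\ln(1/\theta)\sinh(\kappa s)-\ve se^{\kappa s}-s\big).
\]
With $s=x+iy$, we have
\[
\ln|\Psi(s)|\leq\big(\ln(1/\theta)\sinh(\kappa x)-\ve xe^{\kappa x}\big)\cos(\kappa y)+\ve a_0e^{\kappa x}-x.
\]
Add Cauchy's formulas for $G_l\Psi/(s-s_0)$ on $R_0,\dots,R_L$. The integral over $\Re s=L+1$ tends to $0$ as $L\to\infty$, because the large bracket above is eventually negative and $\ve$ is small. On the horizontal sides and on $\Re s=0$, we have $|\Psi|\leq\exp(\ve a_0e^{\kappa x}-x)$. The segment $\Re s=l$ contributes at most $C\theta^{\exp(\kappa l)/2}\exp(\ve a_0e^{\kappa l}-l)$. Let $\ve\to0$, using dominated convergence. We obtain $|G_0(s_0)|\,\theta^{-\Re\sinh(\kappa s_0)}\leq C$. Thus $|G_0(s_0)|\leq C\theta^c$, and moderate growth completes the proof.
\end{proof}

\subsection{Monomial curves}
Put $S=S_{\gamma,r}$ and $\|z\|=\max|z_j|$. We fix a formal root $H$; in cases (i) and (iii), it is the Taylor series of the given root. Replace $\varphi$ by its square-free part over the fraction field of $\A_M(S^n)$, with denominators cleared. This does not change the formal, holomorphic or continuous roots. The resultant $\Delta$ of $\varphi$ and $\partial_w\varphi$ is now non-zero.

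Let $V\subset\mathbb{N}^n$ be the finite set of exponents of $\widehat\Delta$ which are minimal for the product order. Expand $\Delta$ by Taylor's formula in each variable, to a high order. This gives a finite sum of terms $z^mD_m$ with $D_m\in\A_M$, where $D_m$ depends only on the variables that occur to top order in $z^m$. If $z^m$ is outside the monomial ideal generated by $V$, then $D_m$ is flat, hence zero. After regrouping,
\begin{equation}\label{mono}
\Delta=\sum_{m\in V}z^mD_m,\qquad D_m\in\A^\infty(S^n),\quad D_m(0)\neq0.
\end{equation}
Put $\Delta^0(z)=\sum_{m\in V}D_m(0)z^m$ and $\langle z\rangle=\max_{m\in V}|z^m|$. A point $z$ with non-zero coordinates is \emph{good} if $|\Delta^0(z)|>c_0\langle z\rangle$.

\begin{lem}\label{good}
Given $\ve\in(0,1/2)$, one can choose $c_0$, $\ve_1$ and $L_0$ with the following properties.

\emph{(a)} For every $a$ with non-zero coordinates, some torus $|z_j-a_j|=r_j$ with $\ve_1|a_j|\leq r_j\leq\ve|a_j|$ consists of good points. The polydisc $|z_j-a_j|<\ve_1|a_j|/2$ contains a good point.

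\emph{(b)} For every $x\in(0,\infty)^n$ there are $y_j\in[x_j,L_0x_j]$ such that all points with $y_j/2\leq|z_j|\leq4y_j$ are good.
\end{lem}

\begin{proof}
The polynomials $\xi\mapsto\Delta^0((a_j+a_j\xi_j)_j)/\langle a\rangle$ lie in a compact set of non-zero polynomials. A non-zero polynomial has no zero on a suitable, arbitrarily small torus centered at $0$: make its lexicographically first monomial dominate. So (a) follows by compactness. For (b), a point is good as soon as one monomial of $\Delta^0$ dominates the others by a large factor. In the coordinates $\ln|z_j|$, this fails only in finitely many slabs of fixed width. These slabs, even after a fixed enlargement, cannot cover a large cube.
\end{proof}

Let $W$ be the union of $V$ and the standard basis of $\mathbb{Z}^n$. A vector $b$ with positive entries is \emph{$L$-adapted} to $z$ if
\[
m,m'\in W,\quad |z^m|\leq L|z^{m'}|\quad\Longrightarrow\quad b\cdot m\geq b\cdot m'.
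\]
This condition is convex in $b$ and open in $z$. For each system of inequalities $b\cdot m\geq b\cdot m'$ on $W$ that has a positive solution, choose a positive integer solution. Let $\B$ be the finite set so obtained.

For every $L$, each $z$ close enough to $0$ has an $L$-adapted vector in $\B$. Otherwise, by the theorem of the alternative, some non-negative combination $v\neq0$ of the relevant differences $m-m'$ would have non-positive entries. This would give $|z^v|\leq L^C$, which fails near $0$.

Put $z(s)=(z_je^{-b_js})_j$. Let $b$ be $L$-adapted to $z$ and lie in the convex hull of $\B$, and let $\langle z\rangle=|z^v|$ with $v\in V$. Every $m\in V$ satisfies $b\cdot m\geq b\cdot v$, with equality unless $|z^m|<\langle z\rangle/L$. Thus $e^{(b\cdot v)s}\Delta^0(z(s))=\Delta^0(z)+O(\langle z\rangle/L)$ for $\Re s\geq-1$. We fix $L$ so large that, for good $z$,
\begin{equation}\label{curve}
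|\Delta^0(z(s))|\geq\tfrac12c_0\langle z(s)\rangle\qquad(\Re s\geq-1),
\end{equation}
and we simply say ``adapted''. Using a larger $L$ above, we see that near $0$ one vector of $\B$ is adapted to all the points of any set on which each $|z_j|$ varies by a bounded factor.

\subsection{Truncated equations}
All points $z$ and parameters $\delta$ below are small. For $0\leq k<n$, put $\eta_k=\max_{j>k}|z_j|$. Let $T_{k,p}f$ be the Taylor polynomial of $f$ of degree $<p$ at $0$ with respect to $z_{k+1},\dots,z_n$. It is defined when $z_1,\dots,z_k\in\overline S$, the other variables being arbitrary complex numbers.

Let $\sigma$ be admissible for all the coefficients $f$ of $\varphi$, and put $B=2n\sigma$. Let $p(\delta)$ be the least $p$ with $B\delta\mu_p>1$. Then $p(\delta)\geq c\delta^{-1/\alpha}$, and $(B\delta)^jM_j$ decreases to the value $h_M(B\delta)$ as $j$ increases to $p(\delta)$. Put $f_{k,\delta}=T_{k,p(\delta)}f$, with the conventions $f_{n,\delta}=f$ and $\eta_n=0$. This defines polynomials $\varphi_{k,\delta}$.

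The part of degree $j$ of these Taylor expansions is at most $C(n\sigma\eta_k)^jM_j$, and so is the remainder of order $j$ where it is defined. Summing geometric series, we get, for any fixed $q$,
\begin{align}
|f_{k,\delta}-T_{k,q}f|&\leq C\eta_k^q,\label{T1}\\
|f_{k,\delta}-f_{k',\delta'}|&\leq C\min\big(\eta_k^q,h_M(B\delta)\big).\label{T2}
\end{align}
Here $k\leq k'$, $\eta_k\leq\delta$, $\eta_{k'}\leq\delta'\leq\delta$, and both terms are assumed to be defined. For $k<k'$ in \eqref{T2}, pass through $f_{k',\delta}$ and expand its terms in $z_{k+1},\dots,z_{k'}$ up to total degree $p(\delta)$. By \eqref{mono} and \eqref{T1}, the resultant of $\varphi_{k,\delta}$ and its derivative is
\begin{equation}\label{T3}
\Delta^0(z)+O(\|z\|\langle z\rangle)+O(\eta_k^q).
\end{equation}

Put $N=1+\max(2|m|+b\cdot m)$, the maximum being over $m\in V$ and $b\in\B$. Consider polynomials $\chi$ of the same degree as $\varphi$, with bounded coefficients and with resultant of modulus at least $c\eta^N$, where $\eta$ is small. The product formula for the resultant gives an integer $N_1$ such that:
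\begin{itemize}
\item the roots of $\chi$ have modulus $\leq\eta^{-N_1}$ and mutual distances $\geq\eta^{N_1}$;
\item any $w$ lies within $\eta^{-N_1}|\chi(w)|$ of a root;
\item if the coefficients of two such polynomials differ by at most $\vartheta$, each root of one lies within $\eta^{-N_1}\vartheta$ of a root of the other.
\end{itemize}
We fix $q>2N_1+N$.

Let $z$ be good and $b$ adapted to $z$. Consider the $s$ with $\Re s\geq-1$ for which $z_1(s),\dots,z_k(s)\in\overline S$ and
\begin{equation}\label{dom}
\eta_k(z(s))\leq\delta,\qquad\langle z(s')\rangle\geq\eta_k(z(s'))^N\ \text{ whenever }\Re s'\geq\Re s.
\end{equation}
They form a half-strip (a half-plane if $k=0$), since \eqref{dom} holds for large $\Re s$. On it, by \eqref{curve} and \eqref{T3}, the resultant of $\varphi_{k,\delta}(z(s),\cdot)$ has modulus at least $c\langle z(s)\rangle$. The roots are therefore simple and holomorphic in $s$.

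We have $\varphi_{k,\delta}(z,T_{0,q}H)=O(\|z\|^q)$. The above facts, with $\eta=\|z(s)\|$, show that exactly one root satisfies
\begin{equation}\label{dist}
Y_{k,\delta}(z,s)=T_{0,q}H(z(s))+O(\|z(s)\|^{q-N_1})\quad\text{as }\Re s\to\infty.
\end{equation}
For $k=n$ we write $Y$; in this case \eqref{dist} holds for all large $q$. These roots depend continuously on $z$ and $b$. In particular, by convexity, $Y(z,0)$ does not depend on the adapted vector $b$.

For $k\leq k'$ and $\delta'\leq\delta$, we have, on the common domain,
\begin{equation}\label{comp}
|Y_{k,\delta}-Y_{k',\delta'}|\leq C\eta_k(z(s))^{-N_1}h_M(B\delta).
\end{equation}
Indeed, the first bound in \eqref{T2} pairs each root of one polynomial with the nearest root of the other, continuously in $s$. By \eqref{dist}, the two chosen roots are paired for large $\Re s$, hence everywhere. The second bound in \eqref{T2} then gives \eqref{comp}.

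\begin{prop}\label{core}
Let $0\leq l\leq n$. Consider a torus $z_j=a_j+r_j\tau_j$, $|\tau_j|=1$, near $0$, where $r_j\geq0$ and $a_j=0$ for $j>l$. Suppose that its points are good, have a common adapted vector $b\in\B$, and satisfy $|\Arg z_j|\leq(\gamma-\alpha)\pi/2$ for $j\leq l$. Let $K\in\mathbb{Z}^n\setminus\mathbb{N}^n$, and let $d\tau$ be the normalized Haar measure.

\emph{(a)} If $l=n$, then $\int Y(z,s)\tau^{-K}d\tau=0$ for all $s\geq0$.

\emph{(b)} Let $l<n$ and $\delta=\max_{j>l}r_j$. Suppose that $|z_j|\geq\delta$ for $j\leq l$ and $r_j\geq\delta^2$ for $j>l$. Then $\int Y_{l,2\delta}(z,0)\tau^{-K}d\tau$ is $\delta$-negligible, with constants independent of $K$ and of the torus.
\end{prop}

\begin{proof}
Since $b$ is adapted, we can renumber within each of the two groups of variables so that $b_1\leq\dots\leq b_n$. For $k\leq l$, the first $k$ coordinates of $z(s)$ stay in $\overline S$ when $|\Im s|\leq\alpha\pi/(2b_k)$; there is no restriction if $k=0$. Put $\delta_k(x)=e^{-b_{k+1}x}$ for $k<l$, and $\delta_l(x)=e^{b_n}\delta e^{-b_{l+1}x}$ if $l<n$. Define
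\[
G_{k,x}(s)=\int Y_{k,\delta_k(x)}(z,s)\tau^{-K}d\tau\quad(\Re s\geq x),\qquad G_k(s)=G_{k,\Re s}(s).
\]
If $k=n$, no truncation occurs. For $k<l$, these functions are defined for large $x$. For $k=l$, the hypotheses and the choice of $N$ give \eqref{dom} for all $x\geq-1$.

The functions $G_{k,x}$ are holomorphic and $O(e^{N_2\Re s})$, for a fixed integer $N_2$. When $k=l<n$, the implied constant is $C\delta^{-N_1}$, with $C$ independent of the torus. By \eqref{comp}, after multiplication by $e^{-N_2s}$ and division by the implied constant, $G_k$ and $G_{k,x}$ satisfy the approximation hypothesis of Lemma \ref{watson}, with $\beta=b_{k+1}$. For $k=l<n$ we can take $t=C\delta$. For $k=n$ we take $t=0$.

It remains to verify the decay hypothesis, for which no uniformity is needed. Consider the statement
\[
(\mathrm D_k)\qquad G_k(s)=O\big(\exp(-A_1e^{b_{k+1}\Re s/\alpha})\big)\ \text{ for }|\Im s|\leq\frac{\alpha\pi}{2b_{k+1}},\ \text{ with some }A_1>0.
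\]
Fix a large $x$ and put $p=p(\delta_0(x))\geq ce^{b_1x/\alpha}$. The function $G_{0,x}$ is $2\pi i$-periodic, so it is a holomorphic function of $u=e^{-s}$. Since $\varphi_{0,\delta_0(x)}(z,T_{0,p}H)=O(\|z\|^p)$, we have $Y_{0,\delta_0(x)}=T_{0,p}H(z(s))+O(|u|^{p-N_1})$ as $u\to0$. Now $T_{0,p}H(z(s))$ is a polynomial in $\tau$, so its $K$-th Fourier coefficient vanishes. The Schwarz lemma, applied to $u^{N_2}G_{0,x}$, gives $|G_{0,x}|\leq Ce^{N_2x-p}$ on $\Re s=x+1$. Together with \eqref{comp} and \eqref{hM}, this proves $(\mathrm D_0)$.

Assume $(\mathrm D_k)$ for some $k<l$, and let $k'\leq l$ be the largest index with $b_{k'}=b_{k+1}$. By \eqref{comp} and \eqref{hM}, the function $G_{k'}$ has the same kind of decay on the same strip. So Lemma \ref{watson} applies to $G_{k'}$ with $\kappa=b_{k'}/\alpha$. If $k'<l$, then $b_{k'+1}>b_{k'}$, and the lemma gives $(\mathrm D_{k'})$. After finitely many steps we reach $k'=l$. (If $l=0$, apply the lemma directly to $G_0$ with $\kappa=b_1/\alpha$.) At this last step, the lemma gives (a) if $l=n$. If $l<n$, it shows that $G_l(0)$ is uniformly $\delta$-negligible, and (b) follows from \eqref{comp}.
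\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\gamma^*=\gamma$ in case (i). In the other cases, fix $\gamma^*\in(\gamma',\gamma-\alpha)$. Choose $\ve$ so small that the disc of radius $2\ve|a|$ about any $a\in S_{\gamma',\infty}$ lies in $S_{\gamma^*,\infty}$. In cases (ii) and (iii), require also that the disc of radius $\ve|a|$ about any $a\in S_{\gamma^*,\infty}$ lies in $S_{\gamma-\alpha,\infty}$.

\emph{Step 1. For small $r_0$, there is a holomorphic root $h$ on $S^n_{\gamma^*,r_0}$, of size $O((\min|z_j|)^{-N})$, which equals $Y(z,0)$ at good points.}

In case (i), the given root has these properties, by \eqref{dist}. Otherwise, take $a\in S^n_{\gamma^*,r_0}$ and the torus of Lemma \ref{good}(a). Let $U_a$ be the corresponding polydisc, and choose $b$ adapted to all the points of its closure. By Proposition \ref{core}(a), for each $s\geq0$ the function $Y(\cdot,s)$ extends from the torus to a holomorphic function $Q_a(\cdot,s)$ on $U_a$, continuous in $s$. By the maximum principle, $Q_a(z,s)$ is a root of $\varphi(z(s),\cdot)$ and satisfies \eqref{dist} throughout $U_a$. Hence $Q_a(z,0)=Y(z,0)$ at every good point of $U_a$.

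By the second assertion of Lemma \ref{good}(a), $Q_a(\cdot,0)$ and $Q_{a'}(\cdot,0)$ agree near $a$ when $a'$ is close to $a$. Thus $h(a)=Q_a(a,0)$ is holomorphic. It is $O(1/\langle a\rangle)$, because the roots of $\varphi$ are $O(1/|\Delta|)$ on the torus.

\emph{Step 2. Approximation at good real points.}

Write $z=(z',z'')$ with $z'=(z_1,\dots,z_l)$ and $l<n$. Let $y\in(0,\infty)^n$ be small, and suppose that all points with $y_j/2\leq|z_j|\leq2y_j$ are good. Put $\delta=\max_{j>l}y_j$, and suppose that $y_j\geq\delta$ for $j\leq l$ and $y_j\geq\delta^2$ for $j>l$.

The function $z''\mapsto Y_{l,2\delta}((y',z''),0)$ is holomorphic and $O(\delta^{-N_1})$ on the polyannulus $y_j/2\leq|z_j|\leq2y_j$. Expand it in Laurent series in the variables $z_j/y_j$. The coefficient of index $K$ is $O(\delta^{-N_1}2^{-|K|})$, where $|K|=\sum|K_j|$. If $K$ has a negative entry, it is also $\delta$-negligible, by Proposition \ref{core}(b). It is then at most $Ch_M(C\delta)2^{-|K|/2}$, by taking a geometric mean.

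Let $P$ be the sum of the terms without negative exponents. Then $P$ is holomorphic and $O(\delta^{-N_1})$ for $|z_j|<3y_j/2$. By \eqref{comp}, the difference $h(y',\cdot)-P$ is $\delta$-negligible on $\prod_{j>l}[y_j,5y_j/4]$.

\emph{Step 3. Approximation at every point.}

Let $r'$ and $\delta_1$ be small, $a\in S^n_{\gamma',r'}$ and $0<\delta\leq\delta_1$. Put $\zeta_j=a_j+\delta a_j/|a_j|$ and $N_3=\max(N,N_1)$. We construct a function $P_\delta$, holomorphic and $O(\delta^{-N_3})$ on the polydisc of radius $5\delta$ about $\zeta$, such that $h-P_\delta$ is $\delta$-negligible on the polydisc of radius $\ve\delta/2$. All constants will be independent of $a$ and $\delta$.

Let $\Lambda\geq\max(4L_0,5/\ve)$ be a constant, to be fixed below. One of the intervals $(\Lambda^{2k}\delta,\Lambda^{2k+2}\delta]$, $0\leq k\leq n$, contains no $|\zeta_j|$. Put $\rho=\Lambda^{2k+1}\delta$ for this $k$. After renumbering, $|\zeta_j|>\Lambda\rho$ for $j\leq l$ and $|\zeta_j|\leq\rho/\Lambda$ for $j>l$. If $l=n$, take $P_\delta=h$.

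Otherwise, Lemma \ref{good}(b), applied to $(|\zeta_1|,\dots,|\zeta_l|,\rho,\dots,\rho)$, gives a point $y$. For each $x'\in E=\prod_{j\leq l}[y_j,2y_j]$, Step 2 applies to $(x',y'')$ and provides a function $P$. By Lemma \ref{two}, in the variables $z_j/y_j$, the difference $h(x',\cdot)-P$ is $\delta$-negligible on the polydisc of radius $\ve\delta$ about $\zeta''$. For $K\in\mathbb{N}^{n-l}$, put
\[
f_K(z')=\delta^{N_3}(\ve\delta)^{|K|}D^K_{z''}h(z',\zeta'')/K!.
\]
These holomorphic functions are uniformly bounded where $|z_j|\geq|\zeta_j|/2$. Since $P$ is $O(\delta^{-N_3})$ on the polydisc of radius $\rho$ about $\zeta''$, we have $|f_K|\leq C(\Lambda^{-|K|}+\theta)$ on $E$, with $\theta=h_M(C\delta)$. Lemma \ref{two}, in the variables $z_j/|\zeta_j|$, gives
\[
|f_K(z')|\leq C(\Lambda^{-c_1|K|}+\theta^{c_1})\quad\text{for }|z_j-\zeta_j|\leq\ve|\zeta_j|.
\]
The exponent $c_1$ does not depend on $\Lambda$, so we may fix $\Lambda$ with $\Lambda^{c_1}\geq10/\ve$. Let $J$ be the largest integer with $\Lambda^{-J}\geq\theta$, and put
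\[
P_\delta(z)=\delta^{-N_3}\sum_{|K|\leq J}f_K(z')\Big(\frac{z''-\zeta''}{\ve\delta}\Big)^K.
\]
On the polydisc of radius $5\delta$, the terms of the sum are $O(2^{-|K|})$. On the polydisc of radius $\ve\delta/2$, we have $|h-P_\delta|\leq C\delta^{-N_3}\sum_{|K|>J}2^{-|K|}\leq C\delta^{-N_3}\theta^c$, as required.

\emph{Step 4. Derivative estimates.}

Use the coordinates $\xi$ given by $z_j=a_j+\delta\xi_ja_j/|a_j|$. By Lemma \ref{two}, $h-P_\delta$ is $\delta$-negligible on $[1/4,1]^n$, and $h-P_{\delta/2}$ is so on $[1/8,1/2]^n$. The difference $P_\delta-P_{\delta/2}$ is holomorphic and $O(\delta^{-N_3})$ for $\|\xi\|<2$. By the same lemma, it is $\delta$-negligible for $\|\xi\|\leq1$. Therefore
\[
|D^K(P_\delta-P_{\delta/2})(a)|\leq CK!\,\delta^{-|K|}h_M(C\delta)\leq C^{|K|+2}K!\,M_{|K|+1}\,\delta.
\]
Sum over $\delta=2^{-k}\delta_1$, noting that $P_\delta=h$ once $\delta$ is small compared with $\min|a_j|$. We obtain $h\in\A_M(S^n_{\gamma',r'})$.

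\emph{Step 5. Conclusion.}

For (i), it remains to allow any $r'<r$. Take a point of the closure of $S^n_{\gamma',r'}$. Cover a neighborhood of each of its non-zero coordinates by finitely many small sectors with vertex at that coordinate. The local result applies to the resulting polysectors, and we conclude by compactness.

For (ii), let $z$ be a real good point with adapted vector $b\in\B$. By continuity, $h(z(s))=Y(z,s)$ for $s\geq0$. Hence $\widehat h$ and $H$ agree after the substitution $(z_ju^{b_j})_j$, as series in $u$. This holds for an open set of $z$, so $\widehat h=H$.

For (iii), the given root satisfies \eqref{dist}, so it equals $h$ on the open set of real good points near $0$. Any point of $(0,r')^n$ can be joined to a good point by a segment. On this segment the given root is analytic, by Theorem \ref{line}(i) with $M_j=1$, so it equals $h$. \qed

\begin{rem}\label{stokes}
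For $M_j=j!^\alpha$, $n\geq2$ and $\alpha<\gamma<\alpha+2$, the bound $\gamma-\alpha$ in (ii) is optimal. The Cauchy-Heine integral $F(z)=\int_0^1\exp(-t^{-1/\alpha})(t-z)^{-1}dt$ continues to $-\alpha\pi/2<\Arg z<2\pi+\alpha\pi/2$, $|z|<1/2$. It is of class $M$ on proper subsectors, and $F(te^{2\pi i})\neq F(t)$ for small $t>0$. For $\beta$ slightly larger than $(\gamma-\alpha)\pi/2$, the equation
\[
(e^{i\beta}z_2-e^{-i\beta}z_1)\,w=F(e^{i\beta}z_2)-F(e^{i(2\pi-\beta)}z_1)
\]
has coefficients in $\A_M(S^2_{\gamma,1/4})$ and a formal root. It has no solution $w$ at $z=(te^{i\beta},te^{-i\beta})$. The introduction of \cite{BK} reports a counter-example to division in a sectorial Gevrey class, given in Appendix D there. We have not seen its details, and we claim no priority for this remark.
\end{rem}

\section{The Non-Quasianalytic Case}\label{nqa}

\subsection{Sectors and wide polysectors}
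We no longer assume \eqref{H}.

\begin{lem}\label{flat}
Let $D\in\A^\infty(S_{\gamma,r})$ be a flat root of a monic polynomial $Q$ of degree $d$, whose coefficients belong to $\A_M(S_{\gamma,r})$ with constants $C,\sigma$. There is $A$, depending only on $M,\gamma,r,d,C,\sigma$, such that $|D(t)|\leq Ah_M(At)$ for all $0<t<r$. Moreover, $|D(z)|\leq h_M(A|z|)$ for $z\in S_{\gamma,r}$ close enough to the vertex.
\end{lem}

\begin{proof}
The last assertion is proved as in \cite{T10}. Let $w^m$ be the lowest power in $Q$ with a non-flat coefficient; then $m\geq1$. The flat coefficients are $O(h_M(\sigma|z|))$. Hence, near the vertex, $|D|^m\leq|z|^{-\nu}h_M(\sigma|z|)\leq h_M(\sigma|z|)^{1/2}$ for some $\nu$. Moderate growth gives the assertion with a uniform $A$, but on a neighborhood that depends on $D$.

Say that $f$ is \emph{small at $t$} if $|f|\leq Ah_M(At)$ on $[t/2,t]$. The uniform constant $A$ will be increased a bounded number of times. Since $D$ is uniformly bounded, we need only consider $t\leq r/4$. By Lemma \ref{two}, a bounded holomorphic function which is small at $t$ is small at $2t$. By the same lemma, if a product of two such functions is small at $t$, then so is one of the factors.

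Next, a coefficient $f$ of $Q$ which is small at $t_0$ is small at every $t\geq t_0$. Indeed, its Taylor polynomial of degree $<p$ at $0$ is at most $C(Ct_0)^pM_p$ on $[t_0/2,t_0]$. By Chebyshev's inequality, it is at most $C(8Ct)^pM_p$ on $[0,t]$. Add the Taylor remainder and minimize over $p$.

We now prove the following by induction on $d$, without assuming that $D$ is a root: if $D$ is small at $t_0$, and $Q(D)$ is small at all $t=2^kt_0\leq t_1$, where $t_1$ is of this form, then $D$ is small at $t_1$. Write $Q(w)=wQ_1(w)+f$. Then $f$ is small at $t_0$, hence at all these $t$, and so is $DQ_1(D)$. This settles the case $d=1$. For $d>1$, either $D$ or $Q_1(D)$ is small at each $t$. Let $t_2$ be the last $t$ at which $D$ is small. If $t_2<t_1$, apply the induction hypothesis to $Q_1$, starting from $2t_2$.

The lemma follows by taking $t_0$ close enough to $0$.
\end{proof}

\begin{thm}\label{wide}
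Let $M$ have moderate growth, and suppose that $n=1$ or $\gamma>2$. If $h\in\A^\infty(S^n_{\gamma,r})$ is a root of a monic polynomial $\varphi$ with coefficients in $\A_M(S^n_{\gamma,r})$, then $h\in\A_M(S^n_{\gamma',r'})$ for all $\gamma'<\gamma$ and $r'<r$.
\end{thm}

\begin{proof}
Let $n=1$, and let $m$ be the multiplicity of the formal root $\widehat h$. Proposition \ref{simple}, applied to $\partial_w^{m-1}\varphi$, gives $h_0\in\A_M(S_{\gamma,r_0})$ with $\widehat{h_0}=\widehat h$. By Lemma \ref{flat}, $|h-h_0|\leq h_M(A|z|)$ near the vertex. Cauchy's inequalities on discs of radius $c|z|$ give the result.

Let $2<\gamma'<\gamma$, and put $\eta=\min(1,(\gamma-\gamma')\pi/4)$. Given $a\in S^n_{\gamma',r'}$, choose $\beta_j$ with
\[
|\beta_j|\leq\gamma\pi/2-\pi-\eta,\qquad |\Arg a_j-\beta_j|\leq\pi-\eta.
\]
Fix all the variables except $z_j$, and let $D(u)$ be the difference of the values of $h$ at $z_j=ue^{i(\beta_j\pm\pi)}$, for $|\Arg u|<\eta$. This function is flat. It is a root of the monic polynomial whose roots are the differences of the roots of $\varphi$ at these two points. The coefficients of that polynomial are of class $M$, uniformly in the other variables. So Lemma \ref{flat} gives $|D(t)|\leq Ah_M(At)$, uniformly.

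Apply Cauchy's formula for $D^Kh(a)$ in each variable, on the disc of radius $r''\in(r',r)$ slit along $\Arg z_j=\beta_j\pm\pi$. In a term where the variables $z_j$, $j\in I$, run along the slits with moduli $t_j$, the iterated jump of $h$ is at most
\[
C\min_{j\in I}h_M(At_j)\leq C\prod_{j\in I}h_M(Ct_j).
\]
Also $|z_j-a_j|\geq t_j\sin\eta$, and $\int_0^{r''}h_M(Ct)t^{-k-1}dt\leq C^{k+1}M_{k+1}$. Thus $|D^Kh(a)|\leq C^{|K|+1}K!M_{|K|}$.
\end{proof}

\subsection{A counter-example and the exact Gevrey range}

\begin{thm}\label{gevrey}
Let $M_j=j!^\alpha$ and $n\geq2$. The conclusion of Theorem \ref{wide} holds for all monic $\varphi$ if and only if $\gamma\geq\alpha$ or $\gamma>2$. In all other cases, there is $h\in\A^\infty(S^n_{\gamma,r})$ such that $h^2\in\A_M(S^n_{\gamma,r})$ and $h$ belongs to no $\A_M(S^n_{\gamma',r'})$.
\end{thm}

Theorems \ref{main} and \ref{wide} give the positive part. So let $\gamma<\alpha$ and $\gamma\leq2$. We may take $n=2$ and $S=S_{\gamma,1}$. For functions of one variable, we use the submultiplicative norms
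\[
\|f\|_\sigma=\sum_j\frac{\sup_S|f^{(j)}|}{\sigma^jj!M_j},\qquad |f|_\sigma=\sum_j\frac{|f^{(j)}(0)|}{\sigma^jj!M_j}.
\]
The second defines a Banach algebra of formal series in which $z$ is quasi-nilpotent. Its elements with non-zero constant term are therefore invertible.

\begin{lem}\label{blocks}
There are $\sigma$ and, for large integers $p$, functions $u_p\in\A^\infty(S)$ such that
\[
\|u_p^2\|_\sigma\leq1,\qquad\|u_p\|_\sigma\leq\exp(p^{1+o(1)}),\qquad\sup_S|u_p^{(j)}|\leq C_jp^{C_j},
\]
and such that, for each $\tau\geq\sigma$, we have $|u_p|_\tau\geq e^{c_\tau p}$ for large $p$, with $c_\tau>0$.
\end{lem}

\begin{proof}
Put $\delta=p^{-\alpha}$. If $\gamma<2$, take $u_p=c\sqrt{z+\delta}$. The upper bounds follow from Cauchy's inequalities, since $-\delta$ is at distance at least $c\delta$ from $S$. For the lower bound, use the Taylor coefficient of index $\lfloor p(e\tau)^{-1/\alpha}\rfloor$.

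Now let $\gamma=2<\alpha$. Put $k=\lfloor p(\ln p)^{-1/2}\rfloor$, $m=2k+1$ and $\theta=\exp(-(\ln p)^{3/4})$. With $T_m$ the Chebyshev polynomial, we have
\[
g_\pm:=2^{1-m}(i\theta\delta)^m\Big(T_m\Big(\frac{z+\delta}{i\theta\delta}\Big)\pm1\Big)=(z+\delta\pm i\theta\delta)V_\pm^2,
\]
where $V_\pm$ are monic of degree $k$, with zeros on $-\delta+i\theta\delta[-1,1]$. The function $s_\pm=V_\pm\sqrt{z+\delta\pm i\theta\delta}$ is holomorphic for $\pm\Im z>-\theta\delta$ and for $\Re z>-\delta$. Since $g_+-g_-=2^{2-m}(i\theta\delta)^m$, we have $s_-=e^\lambda s_+$ for $\Re z>-3\delta/4$, with
\[
|\lambda|\leq C(\theta\delta/|z+\delta|)^m\leq\exp\big(-p(\ln p)^{1/4}\big)(1+|z|)^{-2}.
\]

Integrate a function given by \eqref{bump} with $a_j=c\max(p,j)^{-1-\alpha}$. This yields a function $\chi$ equal to $0$ for $x\leq-\delta/2$ and to $1$ for $x\geq-\delta/4$, with $|\chi^{(j)}|\leq e^{Cp}C^jj!M_j$. As $\delta^{-j}\leq e^{\alpha p}M_j$, we get $|(\chi\lambda)^{(j)}(x)|\leq C^jj!M_j(1+|x|)^{-2}$ on $\mathbb{R}$. Let $v_\pm$ be the Cauchy transforms of $\chi\lambda$ in the upper and lower half-planes. Their $j$-th derivatives are bounded in terms of the $L^2$ norms of $(\chi\lambda)^{(j)}$ and $(\chi\lambda)^{(j+1)}$. Thus $\|v_\pm\|_\sigma\leq C$ on the half-discs, for a fixed large $\sigma$. Also $v_+-v_-=\lambda$ on the positive axis.

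Since $\gamma<\alpha$, the Gevrey Borel-Ritt theorem with bounds \cite[Theorem 3.2.1]{T03} gives $F\in\A_M(S)$ with $\widehat F=M_kz^k$, with constants independent of $k$. For $l\leq k$, Taylor's formula gives $\|F/z^l\|_\sigma\leq C^{l+1}M_l$, and we have $\delta^lM_l\leq1$. Expanding $V_\pm$ in powers of $z$, we get $\|z^{-k}FV_\pm\|_\sigma\leq C^k$. Define
\[
u_p=C_1^{-k}z^{-k}Fs_\pm e^{v_\pm}\quad\text{for }\pm\Im z\geq0.
\]
The two formulas agree on the positive axis, so $u_p\in\A^\infty(S)$. For large $C_1$, we have $\|u_p^2\|_\sigma\leq1$. The other upper bounds hold because the branch point of $s_\pm$ is at distance $\theta\delta=p^{-\alpha-o(1)}$ from the corresponding half-plane.

For the lower bound, put $f(\xi)=\delta^{-k-1/2}s_+(\delta\xi)$. Since $k=o(p)$, we have $M_k\delta^k=e^{o(p)}$. So the Taylor coefficients of $f$ satisfy
\[
|f_j|\leq e^{o(p)}|u_p|_\tau(\tau\delta)^jM_j\leq e^{o(p)}|u_p|_\tau\,8^{-j}\quad\text{for }j\leq cp,
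\]
where $c$ depends on $\tau$. The Taylor polynomial $T$ of degree $\lfloor cp\rfloor$ is thus at most $e^{o(p)}|u_p|_\tau$ for $|\xi|\leq4$. We also have $|f-T|\leq e^{o(p)}2^{-cp}$ for $|\xi|\leq1/4$. In the variable $\zeta=\ln(1+\xi)$, the function $f$ continues to the strip $|\Re\zeta|<1/3$. It is bounded there by $e^{o(p)}$, and it changes sign under $\zeta\mapsto\zeta+2\pi i$. Lemma \ref{two}, applied to $f-T$ at $\zeta=2\pi i$, gives
\[
2\leq2|f(0)|\leq e^{o(p)}(1+|u_p|_\tau)e^{-c'p}
\]
with $c'>0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gevrey}]
Choose $\kappa\in(1/\alpha,1/\gamma)$ and $\eta\in(0,1/2)$ with $(1+4\eta)/(\alpha\kappa)\leq1-\eta$. For $w\in S'=S_{1/\kappa,\infty}$, the number $X=p^{1+2\eta}w^\kappa$ has positive real part. Put
\[
A_p=\exp\Big(\frac{-p^{1+\eta}}{1+X}\Big),\quad B_p=\pm e^{-\sqrt p}\exp\Big(\frac{-p^{1+\eta}X}{1+X}\Big),\quad F_p(z,w)=A_p+B_pu_p(z).
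\]
The sign is chosen so that $F_p(0,w)$ has a non-zero limit as $w\to0$. We have
\[
|A_p|\leq1,\qquad |B_p|\leq e^{-\sqrt p},\qquad |A_pB_p|=e^{-\sqrt p}\exp(-p^{1+\eta}).
\]
For large $p$, Lemma \ref{blocks} has three consequences. First, $\|F_p(\cdot,w)^2\|_\sigma\leq1+3e^{-\sqrt p}$ for all $w\in S'$. Second, $\|F_p(\cdot,w)-1\|_\sigma\to0$ as $p\to\infty$, uniformly for $|w|$ bounded below, because $A_p\to1$ there. Third, at $w_p=p^{-(1+4\eta)/\kappa}$ we have $|B_p|\geq\exp(-2p^{1-\eta})$, hence
\begin{equation}\label{big}
|F_p(\cdot,w_p)|_\tau\geq e^{c_\tau p/2}.
\end{equation}

Choose inductively a rapidly increasing sequence $p_l\geq2^l$ with two properties. We require $\|F_{p_l}(\cdot,w)-1\|_\sigma\leq4^{-l}$ for $|w|\geq w_{p_{l-1}}$. We also require that the formal inverse of $\prod_{k<l}F_{p_k}(\cdot,w_{p_l})$ has $|\cdot|_\sigma$-norm at most $p_l$. This is possible because $\prod_{k<l}F_{p_k}(\cdot,w)$ tends to an invertible series as $w\to0$. Put
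\[
F=\prod_lF_{p_l},\qquad h(z,w)=\exp(-w^{-1/\alpha})F(z,w).
\]
The function $F$ is holomorphic on $S\times S'$. Each $\partial_z^jF$ is bounded, since $\sum_le^{-\sqrt{p_l}}p_l^{C_j}<\infty$, and $\|F(\cdot,w)^2\|_\sigma$ is bounded. On $S'$ we have $|\exp(-w^{-1/\alpha})|\leq\exp(-c|w|^{-1/\alpha})$. Cauchy's inequalities in $w$, on discs of radius $c|w|$, now give $h\in\A^\infty(S^2)$ and $h^2\in\A_M(S^2)$.

If $h$ belonged to some $\A_M(S^2_{\gamma',r'})$, then $|h(\cdot,w)|_\tau$ would be bounded for small $w>0$ and some $\tau\geq\sigma$. Dividing by the other factors at $w=w_{p_l}$, we would get
\[
|F_{p_l}(\cdot,w_{p_l})|_\tau\leq Cp_l\exp(p_l^{1-\eta}).
\]
This contradicts \eqref{big}.
\end{proof}

\subsection{A question}
Theorem \ref{line} covers all sequences $M$ on the line, and Theorem \ref{gevrey} covers all Gevrey classes on polysectors. For other sequences in several variables, Theorems \ref{main} and \ref{wide} give only sufficient conditions.

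\begin{prob}
Let $n\geq2$ and $\gamma\leq2$. For which sequences $M$ does the conclusion of Theorem \ref{main}(i) hold for all monic polynomials?
\end{prob}

\end{document}
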